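\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Construction}{Construction}
\newtheorem{Lemma}{Lemma}
\newtheorem{Question}{Question}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title{A characterization of diameter-Ramsey simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For finite Euclidean sets $A$ and $B$, we write $B\xrightarrow{r}A$ if each $r$-coloring of $B$ has a monochromatic subset congruent to $A$. The set $A$ is diameter-Ramsey if for every $r$ such a set $B$ can be chosen with the same diameter as $A$. Frankl, Pach, Reiher, and R\"odl raised the problem of characterizing the simplices with this property. We solve it: a simplex $A$ is diameter-Ramsey if and only if its circumradius is at most $\diam(A)/\sqrt2$. Necessity is due to Corsten and Frankl. Sufficiency was known for triangles satisfying the strict inequality and for some special simplices of higher dimension. More generally, we determine for every simplex the smallest diameter that suffices for all numbers of colors. The proof combines the Cube Layered Lemma and the nested subcube argument of Alm\'asi, Axenovich, and Sagdeev with a construction of finite transitive sets of small diameter.
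\end{abstract}

\section{Introduction}

Euclidean Ramsey theory, initiated by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS}, asks which point configurations appear in one color whenever a space of high dimension is finitely colored. Here we ask how small the diameter of the colored set can be. For finite Euclidean sets $A,B$ and $r\in\N$, the notation $B\xrightarrow{r}A$ means that each $r$-coloring of $B$ has a monochromatic subset congruent to $A$. The set $A$ is \emph{Ramsey} if such a set $B$ exists for every $r$. It is \emph{diameter-Ramsey} if, in addition, one can always take $\diam(B)=\diam(A)$. A \emph{simplex} is a set of at least two affinely independent points. Its \emph{circumradius} $\rho(A)$ is the radius of the sphere that passes through its points and is centered in its affine hull.

All simplices are Ramsey by a theorem of Frankl and R\"odl \cite{FR}. Diameter-Ramsey sets were introduced by Frankl, Pach, Reiher, and R\"odl \cite{FPRR} in connection with Borsuk's problem. They showed that some triangles are diameter-Ramsey and some are not, and they described the characterization of diameter-Ramsey simplices as ``a formidable task''. Our main result is such a characterization.

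\begin{Theorem}\label{main}
A simplex $A$ is diameter-Ramsey if and only if $\rho(A)\le\diam(A)/\sqrt2$.
\end{Theorem}

The condition is necessary by the following result of Corsten and Frankl \cite{CF}, so our contribution is its sufficiency.

\begin{Proposition}[\cite{CF}]\label{necessary}
Let $A$ be a simplex and $0<D<\sqrt2\,\rho(A)$. Then there is $r\in\N$ such that no finite set $B$ of diameter at most $D$ satisfies $B\xrightarrow{r}A$.
\end{Proposition}

Theorem \ref{main} extends several earlier results. It was shown in \cite{FPRR} that acute triangles, right triangles, and simplices close to a regular one are diameter-Ramsey. Corsten and Frankl \cite{CF} conjectured that a simplex is diameter-Ramsey exactly when its convex hull contains its circumcenter. Mao \cite{Mao1} refuted the ``only if'' part in every dimension $d\ge3$, using simplices that embed in a product of regular simplices of the same diameter. In the work closest to ours, Mao \cite{Mao2} proved that a triangle is diameter-Ramsey whenever all its angles are strictly less than $135^\circ$. Theorem \ref{main} covers all dimensions, and it includes the case of equality.

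Our second result also deals with simplices that are not diameter-Ramsey. Theorem \ref{main} is its special case $D=\diam(A)$.

\begin{Theorem}\label{general}
Let $A$ be a simplex and $D>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $r\in\N$ there is a finite set $B$ with $\diam(B)\le D$ and $B\xrightarrow{r}A$.
\item[(b)] $D\ge\max\{\diam(A),\sqrt2\,\rho(A)\}$.
\end{enumerate}
\end{Theorem}

Both theorems will be derived from a statement about unit vectors, for which we introduce two terms. A set $X$ of unit vectors is \emph{$\eps$-narrow} if $\ip xy\ge-\eps$ for all $x,y\in X$, and it is \emph{narrow} if it is $0$-narrow. Thus a set of unit vectors is narrow exactly when its diameter is at most $\sqrt2$. A vector $b$ \emph{guards} $X$ if $\ip bx\ge-1$ for all $x\in X$.

\begin{Theorem}\label{guarded}
Let $y_1,\dots,y_n$ be linearly independent unit vectors forming a narrow set, and let $b$ guard this set. For every $r\in\N$ there is a finite narrow set $Z$ with the following property. For each $r$-coloring of $Z$, there are $y'_1,\dots,y'_n\in Z$ of the same color and a vector $b'$ guarding $Z$ such that
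\[
\ip{y_i'}{y_j'}=\ip{y_i}{y_j}\quad\text{and}\quad \ip{b'}{y_j'}=\ip b{y_j}\quad\text{for all }i,j,\qquad\text{and}\qquad \|b'\|^2\le\|b\|^2+1.
\]
\end{Theorem}

With $b=0$, this gives Theorem \ref{main} for simplices with $\rho(A)<\diam(A)/\sqrt2$. Roughly speaking, the part about $b$ says that a half-space containing the given vectors can be carried along to a half-space containing all of $Z$. We use it to add new points to $Z$ without increasing the diameter, which is how we reach the case of equality.

\begin{Corollary}\label{cor}
\begin{enumerate}
\item[(1)] A triangle is diameter-Ramsey if and only if its largest angle is at most $135^\circ$.
\item[(2)] A simplex whose convex hull contains its circumcenter is diameter-Ramsey.
\item[(3)] For a simplex $A$, let $d_A(r)=\inf\{\diam(B):B\xrightarrow{r}A\}$. Then
\[
\lim_{r\to\infty}d_A(r)=\max\{\diam(A),\sqrt2\,\rho(A)\}.
\]
\end{enumerate}
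\end{Corollary}

Part (1) holds because a triangle with largest angle $\alpha$ has circumradius $\diam(A)/(2\sin\alpha)$. For (2), let $c_i\ge0$ be the barycentric coordinates of the circumcenter with respect to the vertices $p_i$. Then $2\rho(A)^2=\sum_{i,j}c_ic_j\|p_i-p_j\|^2\le\diam(A)^2$. This confirms the ``if'' part of the conjecture of Corsten and Frankl. Part (3) follows from Theorem \ref{general}, since $d_A$ is nondecreasing. It was asked in \cite{FPRR} whether a set with $d_A(r)=\diam(A)$ for all $r$ must be diameter-Ramsey. By (3) and Theorem \ref{main}, the answer is yes for simplices.

Section \ref{sec:prelim} collects the known tools, including the Cube Layered Lemma of Alm\'asi, Axenovich, and Sagdeev \cite{AAS}. Section \ref{sec:orbit} constructs the alphabet to which that lemma will be applied. Theorem \ref{guarded} is proved in Section \ref{sec:guarded}, and Theorems \ref{main} and \ref{general} in Section \ref{sec:main}. Section \ref{sec:necessary} recalls the proof of Proposition \ref{necessary} and explains why the case of equality is different. Open questions are given in Section \ref{sec:conclusion}.

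\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. All Euclidean spaces are finite-dimensional, and a product of sets lies in the orthogonal sum of their spaces. The identity matrix is $I$ and the all-ones matrix is $J$. The \emph{Gram matrix} of $v_1,\dots,v_k$ is $(\ip{v_i}{v_j})_{i,j}$. It determines the vectors up to a linear isometry, and it is positive definite exactly when they are linearly independent. By an \emph{orbit} we mean the orbit of a unit vector under a finite group of orthogonal maps.

The first lemma is a restatement of \cite[Lemma 2]{AAS}. As noted there, arguments of this type also occur in earlier work such as \cite{LRW}.

\begin{Lemma}[Cube Layered Lemma \cite{AAS}]\label{layered}
Let $\Sigma$ be a finite alphabet with a distinguished letter $0$, and let $d,r\in\N$. There is $N\in\N$ such that each $r$-coloring of $\Sigma^N$ admits a $d$-element set $T\subseteq[N]$ with the following property. Two words that equal $0$ outside $T$ have the same color whenever they coincide after all their letters $0$ are deleted.
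\end{Lemma}

We also need concentration of measure, whose use for finding approximately monochromatic configurations goes back to Milman, see \cite{GM}.

\begin{Lemma}\label{concentration}
Let $r\in\N$ and $\delta>0$, and let $L$ be sufficiently large. If $X$ is a finite set and $S\subseteq X^L$ has density at least $1/r$, then a uniformly random word of $X^L$ is within Hamming distance $\delta L$ of $S$ with probability at least $1-\delta$.
\end{Lemma}

\begin{proof}
Let $f$ be the Hamming distance to $S$. Changing one letter changes $f$ by at most $1$. By McDiarmid's inequality \cite{McD}, for $t\ge 0$ each of the events $f\ge\mathbb Ef+t$ and $f\le\mathbb Ef-t$ has probability at most $e^{-2t^2/L}$. As $\mathbb P(f=0)\ge1/r$, we get $\mathbb Ef\le\sqrt{L\ln r/2}\le\delta L/2$. Hence $\mathbb P(f>\delta L)\le e^{-\delta^2L/2}\le\delta$.
\end{proof}

The next lemma is implicit in the work of Matou\v{s}ek and R\"odl \cite{MR}. We include a short proof.

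\begin{Lemma}\label{someorbit}
Every positive definite matrix with unit diagonal is the Gram matrix of some vectors from one orbit.
\end{Lemma}

\begin{proof}
Let $\mathcal E$ be the set of positive semidefinite $k\times k$ matrices with unit diagonal, and let $\mathcal C\subseteq\mathcal E$ consist of the Gram matrices of $k$-tuples from one orbit. If $(x_i)$ and $(x_i')$ lie in orbits of $\Gamma$ and $\Gamma'$, then the vectors $(\sqrt\lambda\,x_i,\sqrt{1-\lambda}\,x_i')$ lie in one orbit of $\Gamma\times\Gamma'$. So $\mathcal C$ is convex. A convex set contains the relative interior of its closure, so it is enough to show that $\mathcal C$ is dense in $\mathcal E$.

Let $M\in\mathcal E$, and let $\xi^1,\xi^2,\dots$ be independent centered Gaussian vectors with covariance matrix $M$. Take a measurable function $f:\R\to\R$ with finitely many values that is close to the identity in $L^2$ of the standard Gaussian measure. Put $x_i=(f(\xi^1_i),\dots,f(\xi^N_i))$ for $i\in[k]$. By the law of large numbers, almost surely $\ip{x_i}{x_j}/N$ tends to $\mathbb Ef(\xi^1_i)f(\xi^1_j)$, which is close to $M_{ij}$, and each value of $f$ has the same limiting frequency in all of $x_1,\dots,x_k$. After replacing $o(N)$ entries by other values of $f$, these vectors are rearrangements of each other. Once normalized, they lie in one orbit of the group of coordinate permutations, and their Gram matrix is as close to $M$ as we wish.
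\end{proof}

\section{Narrow Orbit Lemma}\label{sec:orbit}

The orbits given by Lemma \ref{someorbit} may contain nearly opposite vectors. In this section we show that this can be avoided.

\begin{Lemma}[Narrow Orbit Lemma]\label{orbit}
Let $\eps>0$, and let $v_1,\dots,v_k$ be linearly independent unit vectors forming an $\eps$-narrow set. Then some $\eps$-narrow orbit contains $k$ vectors with the same Gram matrix as $v_1,\dots,v_k$.
\end{Lemma}

Let $F$ be the free group on $s_1,\dots,s_k$. Call a function $\varphi:F\to[-1,1]$ an \emph{orbit function} if $\varphi(w)=\ip\xi{\pi(w)\xi}$ for a unit vector $\xi$ and an orthogonal representation $\pi$ of $F$ with finite image. Taking tensor products shows that a product of two orbit functions is an orbit function. We shall use the following wreath product construction twice.

\begin{Construction}\label{wreath}
Let $w\mapsto\bar w$ be a homomorphism from $F$ to a finite group $Q$. Let $U_1,\dots,U_k$ belong to a finite group of orthogonal maps of a Euclidean space $V$, and let $p\in V$ be a unit vector. On $\bigotimes_{q\in Q}V$, let $T_g$ move the factor in position $q$ to position $gq$ for every $q$, and let $E_i$ apply $U_i$ in the position of the identity. Define
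\[
\pi(s_i)=E_iT_{\bar s_i},\qquad \xi=\bigotimes_{q\in Q}p,\qquad \varphi(w)=\ip\xi{\pi(w)\xi}.
\]
\end{Construction}

The image of $\pi$ is finite, so $\varphi$ is an orbit function. To evaluate it, consider the Cayley multigraph of $Q$, which has an edge $(q,i)$ from $q$ to $q\bar s_i$ for each $q\in Q$ and $i\in[k]$. A word $w$ traces a walk from the identity to $\bar w$. Each time this walk uses an edge $(q,i)$, record at $q$ the map $U_i$ if the edge is used forwards, and $U_i^{-1}$ if it is used backwards. Let $W_q$ be the product of the maps recorded at $q$, written from left to right in the order of recording. Since $T_qE_iT_q^{-1}$ applies $U_i$ in position $q$, moving all maps $T_g$ to the right gives $\pi(w)=(\bigotimes_qW_q)T_{\bar w}$. As $T_{\bar w}\xi=\xi$, we obtain
\begin{equation}\label{product}
\varphi(w)=\prod_{q\in Q}\ip p{W_qp}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{orbit}]
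Let $G$ be the Gram matrix of $v_1,\dots,v_k$. Fix $\theta\in(0,1)$ so close to $1$ that the matrix $M$ with $M_{ii}=1$ and $M_{ij}=G_{ij}/\theta^2$ for $i\ne j$ is positive definite. Fix an integer $m\ge2$ with $\theta^m\le\eps$.

We first find an orbit function that behaves well on short words, and then multiply it by a second one that makes the remaining values small. The second function comes from the mod $2$ homology cover of a graph. The idea of using this cover is taken from the work of Arzhantseva, Guentner, and \v{S}pakula \cite{AGS} on coarse embeddings.

\medskip
\textbf{Step 1.} By Lemma \ref{someorbit}, there are unit vectors $p,p_1,\dots,p_k$ in one orbit such that $p_1,\dots,p_k$ have Gram matrix $M$ and are orthogonal to $p$. Choose $U_i$ in the corresponding finite group with $U_ip=p_i$. Since $F$ is residually finite, it has a finite quotient $Q$ in which no nonempty reduced word of length at most $m$ is trivial. Let $\pi_1$ and $\varphi$ be given by Construction \ref{wreath}.

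The walk of a reduced word of length at most $m$ visits no vertex twice. So each $W_q$ is one of $I$, $U_j$, $U_i^{-1}$, $U_i^{-1}U_j$, and the corresponding factor in \eqref{product} is $1$, $0$, $0$, or $M_{ij}$. All these factors are at least $-\eps/\theta^2$ and have absolute value at most $1$. Therefore
\begin{equation}\label{short}
\varphi(s_i^{\pm1})=0,\qquad \varphi(s_i^{-1}s_j)=M_{ij},\qquad \varphi(w)\ge-\eps/\theta^2\ \text{ if $w$ has length at most }m.
\end{equation}

\textbf{Step 2.} Apply Construction \ref{wreath} again, now to the homomorphism $\pi_1$ from $F$ onto the finite group $P=\pi_1(F)$. Take a unit vector $e\in\R^2$ and a reflection $U$ of $\R^2$ with $\ip e{Ue}=\theta$. Use the space $(\R^2)^{\otimes k}$ and the vector $e^{\otimes k}$, and let the $i$th map apply $U$ in the $i$th factor. These maps are commuting involutions. By \eqref{product}, the resulting orbit function is
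\[
\psi(w)=\theta^{|C(w)|},
\]
where $C(w)$ is the set of edges of the Cayley multigraph of $P$ that the walk of $w$ uses an odd number of times.

\medskip
\textbf{Step 3.} Let $K=\varphi\psi$. For $i\ne j$ we have $|C(s_i^{-1}s_j)|=2$, so $K(s_i^{-1}s_j)=G_{ij}$. We claim that $K(w)\ge-\eps$ for all $w\in F$.

If $|C(w)|\ge m$, then $|K(w)|\le\theta^m\le\eps$. If $\pi_1(w)$ is the identity, then $\varphi(w)=1$ and $K(w)>0$. In the remaining case, the vertices of odd degree in $C(w)$ are exactly the identity and $\pi_1(w)$. So $C(w)$ contains a path between them. This path spells a word $w'$ of some length $\ell\le|C(w)|<m$ with $\pi_1(w')=\pi_1(w)$, and hence $\varphi(w')=\varphi(w)$. If $\ell=1$, then $K(w)=0$ by \eqref{short}. If $\ell\ge2$, then $0<\psi(w)\le\theta^2$, and \eqref{short} gives $K(w)\ge-\eps$. This proves the claim.

Finally, $K$ is an orbit function, say $K(w)=\ip\xi{\pi(w)\xi}$. Since $\ip{\pi(w)\xi}{\pi(w')\xi}=K(w^{-1}w')$, the orbit $\pi(F)\xi$ is $\eps$-narrow, and its elements $\pi(s_1)\xi,\dots,\pi(s_k)\xi$ have Gram matrix $G$.
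\end{proof}

\section{Proof of Theorem \ref{guarded}}\label{sec:guarded}

The set $Z$ will consist of words whose letters are either $0$ or vectors from a narrow orbit. Spreading a word among zeros and applying Ramsey's theorem was used for simplices in \cite{MR}, and nonnegativity was used to control the diameter in \cite{Mao2}. Here the letters are vectors, and the Cube Layered Lemma serves to repair errors. Concentration gives words of one color that have the right inner products in almost every position. In the other positions we move their letters apart, which keeps the colors and changes the inner products by an amount known in advance.

\begin{proof}[Proof of Theorem \ref{guarded}]
Let $G$ be the Gram matrix of $y_1,\dots,y_n$, and let $\beta\in\R^n$ have entries $\beta_j=\ip b{y_j}\ge-1$. The projection of $b$ onto the span of the $y_j$ has squared norm $\beta^TG^{-1}\beta$, so $\beta^TG^{-1}\beta\le\|b\|^2$. For $\eps,\eta\in(0,1)$, put
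\[
G'=\frac{G-\eta I}{1-\eta},\qquad M=(1+\eps)G'-\eps J.
\]
The matrix $M$ has unit diagonal, its entries are at least $-\eps$, and it tends to $G$ as $\eps,\eta\to0$. Fix $\eps$ and a rational $\eta$ so small that $M$ is positive definite, $\eps^2\beta^TM^{-1}\beta<1$, and
\begin{equation}\label{budget}
(1+\eps)\beta^TM^{-1}\beta+\eta\|\beta\|^2<\|b\|^2+1.
\end{equation}

\textbf{Step 1.} We construct the alphabet, together with a vector guarding it. Let $v_1,\dots,v_n$ have Gram matrix $M$, and let $g$ be the vector in their span with $\ip g{v_j}=\beta_j$ for all $j$. Then $\|g\|^2=\beta^TM^{-1}\beta$. For a large $m$, take orthonormal vectors $e_1,\dots,e_m$ orthogonal to this span, and put
\[
q_i=\eps g+\sqrt{1-\eps^2\|g\|^2}\;e_i,\qquad h=\frac1{\eps m}\sum_{i=1}^mq_i.
\]
Then $\ip h{v_j}=\beta_j$ and $\|h\|^2\le\|g\|^2+1/(\eps^2m)$. The unit vectors $v_1,\dots,v_n,q_1,\dots,q_m$ are linearly independent. They form an $\eps$-narrow set, because $\ip{q_i}{v_j}=\eps\beta_j$ and $\ip{q_i}{q_{i'}}\ge0$. By Lemma \ref{orbit}, we may assume that they lie in an $\eps$-narrow orbit $O$ of a finite group $\Gamma$. Each $q_i/\eps$ guards $O$, and so does their average $h$.

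Add one coordinate, on which $\Gamma$ acts trivially, and define
\[
\hat x=\frac{(x,\sqrt\eps)}{\sqrt{1+\eps}}\quad\text{for }x\in O,\qquad X=\{\hat x:x\in O\},\qquad h^*=(\sqrt{1+\eps}\,h,0).
\]
Then $X$ is a narrow orbit of $\Gamma$, and $\hat v_1,\dots,\hat v_n$ have Gram matrix $G'$. The vector $h^*$ guards $X$, and $\ip{h^*}{\hat v_j}=\beta_j$. By \eqref{budget}, choosing $m$ large enough ensures that
\begin{equation}\label{norm}
\|h^*\|^2+\eta\|\beta\|^2\le\|b\|^2+1.
\end{equation}

\textbf{Step 2.} We define $Z$ and find words of one color. Choose $L$ with $\eta L\in\N$, large enough for Lemma \ref{concentration} with $\delta=\eta/n$. Let $N$ be given by Lemma \ref{layered} for $\Sigma=X\cup\{0\}$, $d=nL$, and $r$ colors. Put
\[
Z=\{L^{-1/2}(x_1,\dots,x_N):\ x_i\in X\cup\{0\},\text{ and exactly $L$ of the $x_i$ are nonzero}\}.
\]
Since $X$ is narrow, $Z$ is a narrow set of unit vectors.

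Consider an $r$-coloring of $Z$. View it as a coloring of words, and extend it arbitrarily to $\Sigma^N$. Lemma \ref{layered} gives a set $T$ of $nL$ positions such that the color of a point of $Z$ supported in $T$ depends only on its sequence of nonzero letters. This defines an $r$-coloring of $X^L$. Let $S$ be a color class of density at least $1/r$.

Choose $\gamma_1,\dots,\gamma_L\in\Gamma$ independently and uniformly at random. For each $j\in[n]$, the word $(\gamma_1\hat v_j,\dots,\gamma_L\hat v_j)$ is uniform in $X^L$. By Lemma \ref{concentration}, with probability at least $1-\eta>0$ all $n$ of these words are within distance $\eta L/n$ of $S$. Fix such a choice. Then there are words $w_1,\dots,w_n\in S$ and a set $E\subseteq[L]$ with $|E|\le\eta L$ such that
\[
w_j(t)=\gamma_t\hat v_j\qquad\text{for all }j\in[n]\text{ and }t\in[L]\setminus E.
\]
Enlarge $E$ so that $|E|=\eta L$.

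\medskip
\textbf{Step 3.} We place these words in $Z$. Divide $T$ into $L$ consecutive segments of $n$ positions each. Define $\sqrt L\,y_j'$ and $\sqrt L\,b'$ on segment $t$ as follows, with all unspecified entries equal to $0$.
\begin{itemize}
\item If $t\notin E$, then $\sqrt L\,y_j'$ has $w_j(t)$ in the first position, and $\sqrt L\,b'$ has $\gamma_th^*$ there.
\item If $t\in E$, then for each $j$, the word $\sqrt L\,y_j'$ has $w_j(t)$ in the $j$th position, and $\sqrt L\,b'$ has $\beta_jw_j(t)$ there.
\end{itemize}
The nonzero letters of $\sqrt L\,y_j'$ spell $w_j\in S$, so $y_1',\dots,y_n'$ are points of $Z$ of the same color. For $i\ne j$, only the segments outside $E$ contribute to $\ip{y_i'}{y_j'}$, and therefore
\[
\ip{y_i'}{y_j'}=(1-\eta)G'_{ij}=G_{ij}.
\]
Every segment contributes $\beta_j/L$ to $\ip{b'}{y_j'}$, so $\ip{b'}{y_j'}=\beta_j$. By \eqref{norm},
\[
\|b'\|^2=(1-\eta)\|h^*\|^2+\eta\|\beta\|^2\le\|b\|^2+1.
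\]

It remains to check that $b'$ guards $Z$. Each entry of $\sqrt L\,b'$ guards $X$. For $\gamma_th^*$ this holds because $X$ is $\Gamma$-invariant. For $\beta_jw_j(t)$ it holds because $\beta_j\ge-1$ and inner products in $X$ lie in $[0,1]$. A point $z\in Z$ has exactly $L$ nonzero entries, and each contributes at least $-1/L$ to $\ip{b'}z$. Hence $\ip{b'}z\ge-1$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec:main}

We begin with a lemma for the case of equality. Until the end of its proof, $A=\{p_1,\dots,p_k\}$ is a simplex with $\rho(A)=1$ and $\diam(A)\le\sqrt2$, whose circumcenter is the origin. The $p_i$ are unit vectors, and their Gram matrix $G$ has nonnegative entries. They are linearly dependent, so Theorem \ref{guarded} does not apply to them directly.

Write $0=\sum_ic_ip_i$ with $\sum_ic_i=1$. If all $c_i$ were nonnegative, we would have $0=\sum_{i,j}c_ic_jG_{ij}\ge\sum_ic_i^2>0$. So we may assume that $c_1<0$. Then $p_1=\sum_{j\ge2}c_jp_j/|c_1|$, and $p_2,\dots,p_k$ form a basis of the span of $A$. Let $g$ be the vector in this span with $\ip g{p_j}=1$ for all $j\ge2$. We have
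\begin{equation}\label{sigma}
\ip g{p_1}=\frac{1-c_1}{|c_1|}=1+2\sigma,\qquad\text{where }\sigma=\frac1{2|c_1|}>0.
\end{equation}

For $s\in\R$, call a tuple of points $(x_1,\dots,x_k)$ an \emph{$s$-copy} if
\[
\|x_1-x_j\|^2=2-2(1-s)G_{1j}\quad\text{and}\quad\|x_i-x_j\|^2=2-2G_{ij}\qquad\text{for all }i,j\ge2.
\]
A $0$-copy is congruent to $A$. For $s\in(0,1)$ and a unit vector $e$ orthogonal to $A$, the tuple
\[
\big((1-s)p_1+\sqrt{2s-s^2}\,e,\ p_2,\dots,p_k\big)
\]
is an $s$-copy, which we call \emph{standard}. It consists of linearly independent unit vectors and is narrow. Our plan is to combine several $s$-copies with one copy whose parameter is negative, so that the parameters average to zero. The lemma below supplies all these copies, at the price of one point $a$ whose color is not controlled.

\begin{Lemma}\label{anchor}
Let $R\ge2$ be an integer and let $S\subseteq(0,1)$ be finite. There is $s\in(0,1)$ such that for every finite $S'\subseteq(0,1)$ and every $r\in\N$ there is a finite set $W$ with $\diam(W)\le\sqrt2$ and the following property. For each $r$-coloring of $W$, there are a monochromatic set $Y\subseteq W$ and a point $a\in W$ such that
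\begin{enumerate}
\item[(i)] some $(-(R-1)s)$-copy has first point $a$ and all other points in $Y$;
\item[(ii)] for each $t\in S$ and $2\le i\le k$, some $t$-copy has $i$th point $a$ and all other points in $Y$;
\item[(iii)] for each $t\in S'$, some $t$-copy has all its points in $Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\textbf{Step 1.} We build the input for Theorem \ref{guarded}, leaving $s\in(0,1)$ unspecified for now. Take a standard $s$-copy $(u,p_2,\dots,p_k)$, and write its span as an orthogonal sum $\R u\oplus V_0$. For each $t\in S$ and $2\le i\le k$, place a linearly isometric image $P_{t,i}$ of the standard $t$-copy in $\R u\oplus V_{t,i}$, with $i$th point $u$. For each $t\in S'$, place a linearly isometric image $P_t$ of the standard $t$-copy in $V_t$. Here $\dim V_{t,i}=k-1$, and the spaces $\R u$, $V_0$, $V_{t,i}$, $V_t$ are mutually orthogonal.

Let $Y_0$ be the set of all points of these copies. Its elements are linearly independent. It is narrow, since points $y,y'$ of different copies satisfy $\ip y{y'}=\ip yu\ip u{y'}\ge0$.

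Put $d_0=\sigma p_1-g$. By \eqref{sigma}, $\ip{d_0}u=-(1-s)(1+\sigma)$. The points $y\ne u$ of $P_{t,i}$ project to a basis of $V_{t,i}$. So there is a unique $d_{t,i}\in V_{t,i}$ with
\[
\ip{d_{t,i}}y=-1-\ip{d_0}u\ip uy\qquad\text{for all these }y.
\]
The vector $d=d_0+\sum_{t,i}d_{t,i}$ satisfies
\begin{equation}\label{values}
\ip dy=\begin{cases}
-(1-s)(1+\sigma)&\text{if }y=u,\\
\sigma G_{1j}-1&\text{if }y=p_j,\ j\ge2,\\
-1&\text{if }y\in P_{t,i},\ y\ne u,\\
0&\text{if }y\in P_t.
\end{cases}
\end{equation}
Let $b=d+\sigma u$. Then $\ip bu=-1+s(1+\sigma)$, and $\ip by\ge\ip dy\ge-1$ for all other $y\in Y_0$. So $b$ guards $Y_0$.

The matrix of the linear system defining $d_{t,i}$ depends only on $A$, $t$, and $i$, and its right-hand sides have absolute value at most $2+\sigma$. Hence $\|b\|^2+1\le C$ for a constant $C$ that depends only on $A$ and $S$. Put $\kappa=Rs/\sigma$. We now fix $s$ so small that $\sigma\kappa<1$, $C\kappa\le\sigma$, and
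\begin{equation}\label{small}
(1-\sigma\kappa)^2+2\kappa(1-\sigma\kappa)\big(-1+s(1+\sigma)\big)+C\kappa^2\le1-2\kappa-\sigma\kappa.
\end{equation}
This is possible because the left-hand side is $1-2\kappa-2\sigma\kappa+O(\kappa^2)$. The choice of $s$ does not depend on $S'$ or $r$.

\medskip
\textbf{Step 2.} We define $W$. Let $Z$ be given by Theorem \ref{guarded} for $Y_0$, $b$, and $r$. For each of the finitely many $r$-colorings of $Z$, fix a monochromatic set $Y=\{y':y\in Y_0\}$ and a vector $b'$ as in that theorem. By \eqref{small}, the vector $(1-\sigma\kappa)u'+\kappa b'$ has squared norm at most $1-2\kappa-\sigma\kappa$. Take a single unit vector $f$ orthogonal to $Z$ and to all the vectors $b'$, and associate with the coloring the point
\[
a=(1-\sigma\kappa)u'+\kappa b'+\tau f,
\]
where $\tau\ge\sqrt{\sigma\kappa}$ is chosen so that $\|a\|^2=1-2\kappa$. Let $W$ consist of $Z$ and all these points.

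For such a point $a$ and any $z\in Z$, we have
\begin{equation}\label{distance}
\|a-z\|^2=2-2\big(\ip az+\kappa\big).
\end{equation}
This is at most $2$, because $Z$ is narrow and $b'$ guards $Z$. For two such points $a,\tilde a$, the same facts and the bound $\|b'\|^2\le C$ give
\[
\ip a{\tilde a}\ge-2\kappa(1-\sigma\kappa)-C\kappa^2+\sigma\kappa\ge-2\kappa.
\]
So $\|a-\tilde a\|^2\le2(1-2\kappa)+4\kappa=2$. Thus $\diam(W)\le\sqrt2$.

\medskip
\textbf{Step 3.} Given an $r$-coloring of $W$, take $Y$ and $a$ associated with its restriction to $Z$. For $y\in Y_0$,
\[
\ip a{y'}=(1-\sigma\kappa)\ip uy+\kappa\ip by=\ip uy+\kappa\ip dy.
\]
By \eqref{values}, \eqref{distance}, and $\sigma\kappa=Rs$, we get $\|a-p_j'\|^2=2-2(1+(R-1)s)G_{1j}$ for $j\ge2$, which gives (i). For a point $y\ne u$ of $P_{t,i}$ we get $\|a-y'\|^2=2-2\ip uy=\|u-y\|^2$, which gives (ii). The images of the copies $P_t$ give (iii).
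\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If (a) holds, then clearly $D\ge\diam(A)$, and $D\ge\sqrt2\,\rho(A)$ by Proposition \ref{necessary}. Now assume (b), and scale so that $D=\sqrt2$. Then $\diam(A)\le\sqrt2$ and $\rho(A)\le1$. Fix $r\in\N$.

Suppose first that $\rho(A)<1$. Put the origin at distance $\sqrt{1-\rho(A)^2}$ from the circumcenter, in a direction orthogonal to the affine hull of $A$. The points of $A$ are then linearly independent unit vectors forming a narrow set. Theorem \ref{guarded} with $b=0$ gives a finite set $Z$ with $\diam(Z)\le\sqrt2$ and $Z\xrightarrow{r}A$.

Suppose now that $\rho(A)=1$, and use the notation above. Let $R=r(k-1)+1$. Choose $s_1,\dots,s_R$ in this order, where $s_\ell$ is given by Lemma \ref{anchor} for $S=\{s_1,\dots,s_{\ell-1}\}$. In all $R$ applications take $S'=\{s_1,\dots,s_R\}$. Keeping only the points needed for (i)--(iii), we may assume that the sets $Y$ in these applications have at most $n=k(1+kR+R)$ elements. Next choose $W_1,\dots,W_R$ in this order, where $W_\ell$ is given by the $\ell$th application for
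\[
r_\ell=r^{|W_1|\cdots|W_{\ell-1}|\,(n+1)^{R-\ell}}
\]
colors. The set $B=R^{-1/2}(W_1\times\dots\times W_R)$ has diameter at most $\sqrt2$. We show that $B\xrightarrow{r}A$.

Consider an $r$-coloring $c$ of $W_1\times\dots\times W_R$. As in \cite{AAS}, we pass through a nested sequence of subproducts, each of which inherits what was gained at the earlier steps. A single step is the usual product argument, see \cite{EGMRSS,Shelah}. We treat $\ell=R,R-1,\dots,1$ in turn. Assume that sets $C_j=Y_j\cup\{a_j\}\subseteq W_j$ have been chosen for all $j>\ell$. Assign to $x\in W_\ell$ the function that $c$ induces on
\[
W_1\times\dots\times W_{\ell-1}\times C_{\ell+1}\times\dots\times C_R
\]
when $x$ is put in position $\ell$. This coloring of $W_\ell$ has at most $r_\ell$ colors. Let $Y_\ell$ and $a_\ell$ be given for it by Lemma \ref{anchor}, and put $C_\ell=Y_\ell\cup\{a_\ell\}$.

Inside $C_1\times\dots\times C_R$, the color of a point does not change when an element of $Y_j$ in position $j$ is replaced by another element of $Y_j$. Hence each of the $R$ sets
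\[
B_\ell=Y_1\times\dots\times Y_{\ell-1}\times\{a_\ell\}\times Y_{\ell+1}\times\dots\times Y_R
\]
is monochromatic. By the choice of $R$, there are $\ell_1<\dots<\ell_k$ such that $B_{\ell_1},\dots,B_{\ell_k}$ have the same color. Let $t=s_{\ell_1}$. We define points $x_1,\dots,x_k$ by specifying the tuple of their coordinates in each position.
\begin{itemize}
\item In position $\ell_1$, use the $(-(R-1)t)$-copy from (i). Its first point is $a_{\ell_1}$.
\item In position $\ell_i$ with $i\ge2$, use the $t$-copy from (ii) whose $i$th point is $a_{\ell_i}$. It is available because $\ell_1<\ell_i$.
\item In every other position, use a $t$-copy from (iii).
\end{itemize}
Then $x_i\in B_{\ell_i}$ for each $i$, so these points have the same color. The squared distances in an $s$-copy are affine functions of $s$, and the $R$ parameters we used sum to zero. Therefore $(R^{-1/2}x_1,\dots,R^{-1/2}x_k)$ is a $0$-copy. It is a monochromatic subset of $B$ congruent to $A$.
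\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any set $B$ with $B\xrightarrow{r}A$ has diameter at least $\diam(A)$. So $A$ is diameter-Ramsey exactly when statement (a) of Theorem \ref{general} holds for $D=\diam(A)$. For this $D$, statement (b) says that $\rho(A)\le\diam(A)/\sqrt2$.
\end{proof}

\section{Necessary conditions on the circumradius}\label{sec:necessary}

For completeness, we give a version of the argument of Corsten and Frankl.

\begin{proof}[Proof of Proposition \ref{necessary}]
Let $c_1,\dots,c_k$ be the barycentric coordinates of the circumcenter of $A$. Choose $\delta>0$ with $D^2/2+\delta\sum_i|c_i|<\rho(A)^2$. By Jung's theorem, a finite set $B$ of diameter at most $D$ lies in a ball of radius $D/\sqrt2$, which we center at the origin. Color $x\in B$ by $\lfloor\|x\|^2/\delta\rfloor$. The number of colors is bounded in terms of $A$ and $D$. If $x_1,\dots,x_k$ form a copy of $A$ with circumcenter $z=\sum_ic_ix_i$, then
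\[
\sum_ic_i\|x_i\|^2=\rho(A)^2+\|z\|^2\ge\rho(A)^2.
\]
For a monochromatic copy, the left-hand side would be at most $\|x_1\|^2+\delta\sum_i|c_i|<\rho(A)^2$, a contradiction.
\end{proof}

Recall that a finite set is \emph{transitive} if its isometry group acts transitively on it. The next statement shows that, in the case of equality, the colored set cannot be transitive.

\begin{Proposition}\label{transitive}
A simplex $A$ is congruent to a subset of a finite transitive set of diameter $\diam(A)$ if and only if $\rho(A)<\diam(A)/\sqrt2$.
\end{Proposition}

\begin{proof}
Scale so that $\diam(A)=\sqrt2$. A finite transitive set $X$ lies on a sphere of some radius $\varrho$ about its centroid. The average of $\|x-y\|^2$ over $X^2$ is $2\varrho^2$, and it is less than $\diam(X)^2$ because of the pairs with $x=y$. So if $X\supseteq A$ has diameter $\sqrt2$, then $\rho(A)\le\varrho<1$.

Conversely, let $\rho(A)<1$, and choose $\eps>0$ with $(1+\eps)\rho(A)^2<1$. The simplex $\sqrt{1+\eps}\,A$ can be placed so that its points are linearly independent unit vectors, and these form an $\eps$-narrow set. Lemma \ref{orbit} embeds them in an orbit of diameter at most $\sqrt{2+2\eps}$. Scaling back gives the required set.
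\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

We have shown that the circumradius is the only obstruction to a simplex being diameter-Ramsey. For example, for $d\ge2$ the simplex formed by a vertex of the unit $d$-cube and its $d$ neighbors has diameter $\sqrt2$ and circumradius $\sqrt d/2$. So it is diameter-Ramsey exactly when $d\le4$, and $d=4$ is a case of equality. Its failure for $d=6$ was shown in \cite[Theorem 5]{FPRR}.

The simplest narrow sets are those whose vectors have nonnegative coordinates, but such sets cannot replace Lemma \ref{orbit}. Indeed, let $H$ be the adjacency matrix of the $5$-cycle. The matrix $I+\frac35H$ is positive definite and has nonnegative entries. If it were the Gram matrix of vectors $v_i$, $i\in\mathbb Z_5$, with nonnegative coordinates, then each coordinate could be nonzero only in one of them or in two consecutive ones. Summing over the coordinates would give $5=\sum_i\|v_i\|^2\ge2\sum_i\ip{v_i}{v_{i+1}}=6$.

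Our proof uses affine independence to perturb Gram matrices freely, and it does not extend to affinely dependent sets. Since Ramsey sets have recently been classified \cite{OAI}, a positive answer to the following question would classify all diameter-Ramsey sets. We do not know the answer even for the regular pentagon.

\begin{Question}
Is every Ramsey set $A$ that lies on a sphere of radius at most $\diam(A)/\sqrt2$ diameter-Ramsey?
\end{Question}

Finally, the dimensions of our sets are very large because of Lemma \ref{layered}. For a regular simplex, dimension $O(\log^2r)$ is enough \cite{FPRR}.

\begin{Question}
Let $A$ be a simplex with $\rho(A)<\diam(A)/\sqrt2$. Is there a finite set $B$ with $\diam(B)=\diam(A)$ and $B\xrightarrow{r}A$ in dimension bounded by a polynomial in $\log r$? How does the smallest such dimension grow in the case of equality?
\end{Question}

\end{document}
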